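\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dP}{\overline{\mathbb{P}}}
\newcommand{\dQ}{\overline{\mathbb{Q}}}
\newcommand{\dL}{\overline{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\RIP}{\mathsf{RIP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Simple Proof of the Low-Degree Hardness of Certifying\\ the Restricted Isometry Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ding, Kunisky, Wein, and Bandeira gave evidence that certifying the restricted isometry property (RIP) of an $M\times N$ Gaussian matrix at sparsity $s$ takes time $N^{\tilde\Omega(s^2/M)}$. Their main theorem states that, in a Wishart model with a sparse negative spike, the low-degree likelihood ratio is bounded for degrees $D=o(s^2/M)$. The proof combines an exact formula, obtained from a Hermite expansion, with estimates for high moments of the overlap of two sparse vectors.

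We give a short, self-contained proof of the full theorem that needs neither ingredient. An inequality between two binomial coefficients shows that the low-degree norm is at most the norm of the \emph{entire} likelihood ratio of a small model with no sparsity, on about $s^2/(4N)+D$ columns. That norm is bounded by an ordinary second moment calculation. The resulting bound is explicit and non-asymptotic, and it covers all sums of square-integrable functions of $D$ columns each.
\end{abstract}

\section{Introduction}

\subsection{Restricted Isometry Property}

A sparse signal can be recovered efficiently from few linear measurements if the measurement matrix satisfies the following condition of Cand\`es and Tao~\cite{CT05} with suitable parameters.

\begin{definition}
We call $X\in\RR^{M\times N}$ an $(s,\delta)$-$\RIP$ matrix if $\big|\|Xx\|^2-\|x\|^2\big|\le\delta\|x\|^2$ whenever $x\in\RR^N$ has at most $s$ nonzero entries.
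\end{definition}

\noindent
For fixed $\delta$, a matrix of independent $\sN(0,1/M)$ entries is typically RIP for $s$ up to order $M/\log N$. Explicit constructions reach much less; see~\cite{KM26} for recent progress. One would therefore like to draw a random matrix and verify that it is RIP.

\begin{problem}[RIP certification]
\label{prob:cert}
Design an algorithm that accepts only $(s,\delta)$-$\RIP$ matrices, and that accepts a matrix of independent $\sN(0,1/M)$ entries with high probability.
\end{problem}

\noindent
The \emph{lazy algorithm} of Koiran and Zouzias~\cite{KZ14} inspects all sets of $\tilde\Theta(s^2/M)$ columns, which takes time $N^{\tilde O(s^2/M)}$. Wang, Berthet, and Plan~\cite{WBP16} obtained hardness for $\delta=o(1)$ by reduction from a dense subgraph problem. Ding, Kunisky, Wein, and Bandeira~\cite{DKWB20} then proved, for every fixed $\delta\in(0,1)$, a lower bound against polynomials of degree $o(s^2/M)$. Their theorem suggests that the lazy algorithm is essentially optimal.

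\subsection{Our Contributions}

We give a simpler proof of that theorem, \cite[Theorem~2.3]{DKWB20}, for the same distributions and over its whole range of parameters.

The original proof starts from a formula of~\cite{BKW19}, derived there by a Hermite expansion, which writes the squared low-degree norm as a truncated series in the moments of the overlap of two independent spikes. It bounds the coefficients of this series, passes from overlap moments to binomial moments by a Khintchine inequality, controls those by an estimate of~\cite{LWB20} based on Bernstein's inequality, and sums the result. Similar bounds for spikes of fixed support size appear in~\cite{KKMR24,BDT24}; the proof in~\cite{BDT24} is an adaptation of this argument.

Our proof uses only one fact about a monomial of degree $D$: it involves at most $D$ \emph{columns} of the matrix. Expanded column by column, the squared low-degree norm is at most $\sum_{t\le D}\binom Nt\rho^{2t}w_t$, where $\rho$ is the density of the spike and $w_t\ge0$ is the contribution of $t$ columns lying inside its support. We never compute the $w_t$. The same numbers occur, with weights $\binom nt$, in the second moment of a model with $n$ columns, \emph{all} of which are in the support. The inequality
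\begin{equation}
\label{eq:binom}
\binom Nt\rho^{2t}\le\binom nt\qquad\text{for } 0\le t\le D,\quad n=\lfloor\rho^2N\rfloor+D
\end{equation}
therefore removes the sparsity and the degree constraint in one step. What is left takes one Gaussian integral and the Chernoff bound for a fair coin. No Hermite identity, formula for the low-degree norm, or estimate of an individual moment is needed.

The contribution here is this comparison with a smaller dense model; the tools around it are known. Counting the coordinates on which a function depends, in place of its degree, was proposed by Hopkins~\cite{Hop18} and developed in~\cite{BBHLS20,Kun24}. The vanishing of coefficients that reach outside the planted set is familiar from planted clique~\cite{Hop18}. The closest idea we know is in~\cite{BEHSWZ22}, where a symmetry argument bounds the low-degree norm of certain sparse models by the second moment of the \emph{same} model, restricted to small overlaps. Finally, our bound for the dense model (Lemma~\ref{lem:dense}) is a finite-size form of the second moment calculation of Perry, Wein, Bandeira, and Moitra~\cite[Section~5]{PWBM16}. We prove it in full.

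\subsection{Spiked Wishart Model and RIP Certification}

A certifier must reject any matrix that nearly annihilates a sparse vector. The model of~\cite{DKWB20} plants such a vector in a Gaussian matrix.

\begin{definition}[Sparse model]
\label{def:sparse}
Given integers $1\le s\le M\le N$ and $\epsilon\in(0,1)$, put
\[
\rho=\frac{s}{2N},\qquad \lambda=\frac{1-\epsilon}{\rho N}=\frac{2(1-\epsilon)}{s}.
\]
Consider the following two laws for $A\in\RR^{M\times N}$.
\begin{itemize}
\item Under $\QQ$, the entries of $A$ are independent $\sN(0,1)$ variables.
\item Under $\PP$, first draw $v\in\{0,\pm1\}^N$ with independent entries, equal to $+1$ and to $-1$ with probability $\rho/2$ each. If $\lambda\|v\|^2>1$, reset $v$ to $0$. Given $v$, the rows of $A$ are independent with law $\sN(0,I-\lambda vv^\top)$.
\end{itemize}
\end{definition}

\noindent
In the notation of~\cite{DKWB20}, the spike is $x=v/\sqrt{\rho N}$ and its strength is $\beta=-(1-\epsilon)$. Let $S$ be the support of $v$ after the reset. The reset ignores the signs of $v$ and can only shrink its support. Hence
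\begin{equation}
\label{eq:prior}
\Pr[T\subseteq S]\le\rho^{|T|}\ \text{ for all }T\subseteq[N],\qquad\text{and given $S$, $v_S$ is uniform on }\{\pm1\}^S.
\end{equation}
The low-degree bound uses nothing else about the law of $v$. The model we compare with keeps the same $M$ and $\lambda$.

\begin{definition}[Dense model]
\label{def:dense}
Let $\lambda n<1$. Under $\dQ_n$, the matrix $A\in\RR^{M\times n}$ has independent $\sN(0,1)$ entries. Under $\dP_n$, draw $v$ uniformly from $\{\pm1\}^n$ and give $A$ independent rows with law $\sN(0,I-\lambda vv^\top)$. We write $\dL_n=d\dP_n/d\dQ_n$ and $\|\dL_n\|^2=\EE_{\dQ_n}[\dL_n^2]$.
\end{definition}

\subsection{The Low-Degree Likelihood Ratio}
\label{sec:lowdeg}

The low-degree method (see~\cite{Hop18,KWB19}) measures the difficulty of testing $\PP$ against $\QQ$ by
\[
\|L^{\le D}\|:=\max_{f\ne0,\ \deg f\le D}\frac{\EE_\PP[f]}{\sqrt{\EE_\QQ[f^2]}},
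\]
where $f$ ranges over polynomials in the entries of $A$. When this quantity is bounded, the means of a degree-$D$ polynomial under $\PP$ and $\QQ$ differ by $O(1)$ times its standard deviation under $\QQ$.

The informal \emph{low-degree conjecture} predicts that, for natural problems, any test with error $o(1)$ then needs time $N^{\tilde\Omega(D)}$. Some general formulations of the conjecture are false~\cite{BHJK25}. As in~\cite{DKWB20}, it serves only to interpret the bound on $\|L^{\le D}\|$, which is itself unconditional.

\paragraph{Organization.}
Section~\ref{sec:results} states the theorem and recalls how it bears on certification. Section~\ref{sec:proofs} contains the proofs.

\paragraph{Notation.}
Limits are taken as $N\to\infty$, and ``with high probability'' means with probability $1-o(1)$. A tilde on $O$, $\Omega$, or $\Theta$ hides powers of $\log N$. We write $A_j$ for the $j$th column of $A$, $A_T$ for the submatrix with columns in $T$, and $v_T$ for the restriction of $v$ to $T$. A polynomial has \emph{column degree} at most $D$ if each of its monomials involves at most $D$ columns. The column degree never exceeds the degree.

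\section{Main Results}
\label{sec:results}

Two facts link the sparse model to Problem~\ref{prob:cert}. We include them for completeness; the proof of the main theorem uses neither.

\begin{lemma}[cf.\ \cite{DKWB20}, Lemma 2.1]
\label{lem:notrip}
Fix $\delta\in(0,1)$, let $\epsilon=\frac{1-\delta}{2(1+\delta)}$, and suppose $s\to\infty$. With high probability under $\PP$, the matrix $A/\sqrt M$ is not $(s,\delta)$-$\RIP$.
\end{lemma}

\begin{theorem}[\cite{WBP16}, Proposition 1, in the form given in \cite{DKWB20}]
\label{thm:rip}
Let $\delta\in(0,1)$. Under $\QQ$, the probability that $A/\sqrt M$ fails to be $(s,\delta)$-$\RIP$ is at most $2\exp\big(s\log(9eN/s)-\delta^2M/256\big)$.
\end{theorem}

\noindent
So if $s\to\infty$ and $s\le c\delta^2M/\log N$ for a small absolute constant $c>0$, then certification is possible, and every certifier tells $\PP$ from $\QQ$ with error $o(1)$. The main theorem bounds the power of low-degree polynomials for this testing problem.

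\begin{theorem}
\label{thm:main}
Let $1\le s\le M\le N$ and $\epsilon\in(0,1)$, and let $\PP,\QQ$ be as in Definition~\ref{def:sparse}. If $0\le D\le\epsilon s^2/(4M)$, then every polynomial $f$ of column degree at most $D$ satisfies
\begin{equation}
\label{eq:main}
(\EE_\PP[f])^2\le\frac2\epsilon\,\EE_\QQ[f^2].
\end{equation}
In particular $\|L^{\le D}\|^2\le2/\epsilon$. Thus $\|L^{\le D}\|=O(1)$ whenever $\epsilon$ is fixed and $D=o(s^2/M)$.
\end{theorem}

\noindent
With $\epsilon=\frac{1-\delta}{2(1+\delta)}$, the last sentence is \cite[Theorem~2.3]{DKWB20}, including the extreme case $s=M=N$. Under the conjecture of Section~\ref{sec:lowdeg}, it gives the runtime lower bound $N^{\tilde\Omega(s^2/M)}$ for Problem~\ref{prob:cert}.

\begin{remark}[Relation to the spectral threshold]
The comparison explains the degree $s^2/M$. The dense model has a spike of strength $\lambda n$ in dimension $n$, and the classical threshold for detecting a spike from $M$ samples by PCA is $\sqrt{n/M}$. The two meet at $n=1/(\lambda^2M)$, which is of order $s^2/M$.
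\end{remark}

\begin{remark}[Relation to the lazy algorithm]
Inequality~\eqref{eq:main} extends to all sums $f=\sum_{|T|\le D}f_T(A_T)$ with $f_T$ square-integrable under $\QQ$. Indeed, polynomials are dense in Gaussian $L^2$, and since $\lambda D<1$, the law of each $A_T$ under $\PP$ has a bounded density with respect to its law under $\QQ$. The lazy algorithm rejects when the number of $r$-column submatrices failing a spectral check is nonzero, and that number is a sum of this form with $D=r$.
\end{remark}

\section{Proof of the Low-Degree Likelihood Ratio Bound}
\label{sec:proofs}

We first compare the sparse model with the dense one, and then bound the second moment of the latter.

\begin{lemma}[Sparse-to-dense comparison]
\label{lem:compare}
Let $D\ge1$ be an integer, let $n=\lfloor\rho^2N\rfloor+D$, and suppose $\lambda n<1$. Then every polynomial $f$ of column degree at most $D$ satisfies $(\EE_\PP[f])^2\le\|\dL_n\|^2\,\EE_\QQ[f^2]$.
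\end{lemma}

\begin{proof}
Let $h_0=1,h_1,h_2,\dots$ be any basis of the polynomials on $\RR^M$ that is orthonormal under $\sN(0,I)$; one exists by Gram--Schmidt. For a set of columns $T=\{j_1<\dots<j_t\}$ and a tuple $a$ of $t$ \emph{positive} integers, put
\[
h_{T,a}(A)=h_{a_1}(A_{j_1})\cdots h_{a_t}(A_{j_t}).
\]
These products are orthonormal under $\QQ$ (for $T\subseteq[N]$) and under $\dQ_n$ (for $T\subseteq[n]$), and $f$ is a finite linear combination of those with $t\le D$. For $t\le D$, let $c_a=\EE_{\dP_t}[h_{[t],a}]$, and let $w_t=\sum_a c_a^2$, summed over tuples of length $t$. (For $t=0$ the product is empty and $w_0=1$.) We claim that
\begin{equation}
\label{eq:coeff}
\EE_{\dP_n}[h_{T,a}]=c_a\qquad\text{and}\qquad\EE_\PP[h_{T,a}]=\Pr[T\subseteq S]\,c_a .
\end{equation}
In both models, given $v$, the rows of $A_T$ are independent with law $\sN(0,I-\lambda v_Tv_T^\top)$. Under $\dP_n$, and also under $\PP$ conditioned on $T\subseteq S$, the vector $v_T$ is uniform on $\{\pm1\}^T$, so $A_T\sim\dP_t$. Given any $v$ with $v_j=0$ for some $j\in T$, the column $A_j$ is standard Gaussian and independent of the others. Its factor in $h_{T,a}$ has mean zero, being orthogonal to $h_0$, and so $h_{T,a}$ has mean zero too. This proves~\eqref{eq:coeff}.

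For $t\le D$, each of $n,n-1,\dots,n-t+1$ exceeds $\rho^2N$. Hence $\binom Nt\rho^{2t}\le(\rho^2N)^t/t!\le\binom nt$, which is~\eqref{eq:binom}. For $f\neq0$ we conclude that
\[
\frac{(\EE_\PP[f])^2}{\EE_\QQ[f^2]}
\le\sum_{|T|\le D}\sum_a(\EE_\PP[h_{T,a}])^2
\le\sum_{t=0}^D\binom Nt\rho^{2t}w_t
\le\sum_{t=0}^D\binom nt w_t
\le\|\dL_n\|^2 .
\]
The first step is Cauchy--Schwarz, and the second uses~\eqref{eq:prior} and~\eqref{eq:coeff}. The last is Bessel's inequality in $L^2(\dQ_n)$, where $\la\dL_n,h_{T,a}\ra=c_a$ by~\eqref{eq:coeff}.
\end{proof}

\begin{lemma}[Second moment of the dense model]
\label{lem:dense}
If $\lambda n\le1/2$ and $\theta:=\lambda^2Mn<1$, then $\|\dL_n\|^2\le(1+\theta)/(1-\theta)$.
\end{lemma}

\begin{proof}
For $v,v'\in\{\pm1\}^n$, let $\Sigma=I-\lambda vv^\top$ and $\Gamma=I-\lambda v'v'^\top$, so that $0\prec\Sigma,\Gamma\preceq I$. Writing $\phi_\Sigma$ for the density of $\sN(0,\Sigma)$, we have the Gaussian integral
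\[
\int_{\RR^n}\frac{\phi_\Sigma\,\phi_\Gamma}{\phi_I}
=\det\big(\Sigma(\Sigma^{-1}+\Gamma^{-1}-I)\Gamma\big)^{-1/2}
=\det\big(I-(I-\Sigma)(I-\Gamma)\big)^{-1/2}
=\big(1-\lambda^2\la v,v'\ra^2\big)^{-1/2}.
\]
Multiplying over the $M$ rows and averaging over independent $v,v'$ gives
\[
\|\dL_n\|^2=\EE\big[(1-\lambda^2n^2U^2)^{-M/2}\big],
\]
where $U=\la v,v'\ra/n$ is the average of $n$ independent uniform signs. The Chernoff bound for a fair coin states that $\Pr[|U|\ge u]\le2e^{-nJ(u)}$ for $0\le u\le1$, where
\[
J(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}.
\]
Equivalently, $\Pr[nJ(U)\ge y]\le2e^{-y}$ for all $y\ge0$. Since $(\lambda n)^{2j-2}\le4^{1-j}\le1/(2j-1)$,
\[
-\frac M2\log(1-\lambda^2n^2U^2)=\theta n\sum_{j\ge1}(\lambda n)^{2j-2}\,\frac{U^{2j}}{2j}\le\theta nJ(U).
\]
Therefore
\[
\|\dL_n\|^2\le\EE\big[e^{\theta nJ(U)}\big]\le1+\int_0^\infty\theta e^{\theta y}\cdot2e^{-y}\,dy=\frac{1+\theta}{1-\theta}.\qedhere
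\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:notrip}]
Before the reset, $\|v\|^2$ is binomial with mean $s/2\to\infty$, so $\|v\|^2/(s/2)\to1$ and $\lambda\|v\|^2\to1-\epsilon$ in probability. With high probability, then, no reset occurs and $v$ has between $1$ and $s$ nonzero entries. Given such a $v$, the ratio $\|Av\|^2/(M\|v\|^2)$ has the law of $(1-\lambda\|v\|^2)\chi_M^2/M$. As $M\ge s\to\infty$, this ratio tends in probability to $\epsilon<1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants satisfy~\eqref{eq:main}, so we may take $D$ to be a positive integer. Since $M\le N$,
\[
n=\lfloor\rho^2N\rfloor+D\le\frac{s^2}{4N}+\frac{\epsilon s^2}{4M}\le\frac{(1+\epsilon)s^2}{4M}.
\]
With $\lambda=2(1-\epsilon)/s$ and $s\le M$, this gives
\[
\lambda n\le\frac{(1-\epsilon^2)s}{2M}\le\frac12
\qquad\text{and}\qquad
\theta=\lambda^2Mn\le(1-\epsilon)^2(1+\epsilon)\le1-\epsilon .
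\]
Lemma~\ref{lem:dense} now yields $\|\dL_n\|^2\le2/\epsilon$, and Lemma~\ref{lem:compare} yields~\eqref{eq:main}.
\end{proof}

\end{document}
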